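\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Mult}{\operatorname{\mathsf{M}}}

\begin{document}

\title[Canonical Heights from GCDs and the AGM]{Computing Canonical Heights on
Elliptic Curves from Greatest Common Divisors and the AGM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Stoll on computing canonical
heights on elliptic curves over~$\Q$ in quasi-linear time, with a slightly better
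bound. The non-archimedean term, which as in their work is returned exactly as a
combination of logarithms, comes from one closed formula that holds at every prime
and for every Weierstrass equation. The archimedean term is enclosed between the
logarithms of two numbers produced by a recursion without subtractions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E/\Q$ be an elliptic curve with Weierstrass equation~$W$, and let $h(P)$ be the
logarithmic height of the $x$-coordinate of $P \in E(\Q)$. Values of the canonical
height $\hat h(P) = \lim_k 4^{-k} h(2^k P)$ are needed to find generators of~$E(\Q)$
and to compute regulators. They are usually obtained as sums of local heights.

Silverman~\cite{Sil88} gave formulas for the local height at a prime where $W$ is
minimal, and later~\cite{Sil97} reduced the amount of factorization needed to apply
them. At the real place there is a quadratically convergent method of Bost and
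Mestre~\cite{BM}, based on the arithmetic-geometric mean (AGM). M\"uller and
Stoll~\cite{MS} removed factorization altogether, and Wells~\cite{Wells} adapted their
approach to morphisms of~$\BP^1$.

Suppose that $W$ has integer coefficients, of absolute value at most~$\|W\|$, and put
$L = \log\|W\|$. Write $\Mult(n)$ for the cost of multiplying $n$-bit integers. We make
the usual assumptions that $\Mult(n)/n$ is nondecreasing and $\Mult(2n) \ll \Mult(n)$.
In running times, all sizes are taken to be at least~$2$ and all implied constants are
absolute. By~\cite[Theorem~1.1]{MS}, the time needed for $d$~bits of~$\hat h(P)$ is
\begin{equation}\label{MSbound}
\begin{split}
 &\ll \log(d+h(P))\Mult(d+h(P)) + (\log L)\Mult(L\log L) \\
 &\qquad + \log(d+L)^2\Mult(d+L)\,.
\end{split}
\end{equation}
The purpose of this note is to give a simpler proof, which also gives a little more.

\begin{thm}\label{T:main}
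Let $W$ have coefficients in~$\Z$, let $P \in E(\Q)$, and put $n = d + h(P) + L$.
Then $\hat h(P)$ can be computed with absolute error at most~$2^{-d}$ in time
\[ \ll (\log n)\Mult(n) + (\log L)^2\Mult(L)\,. \]
In particular, the bound~\eqref{MSbound} holds, even without its second term.
\end{thm}

Here ``computed'' has the meaning that it has in the proof in~\cite{MS}: the output is
a binary number plus an exact, formal $\Q$-linear combination of logarithms of positive
integers (see step~7 of~\cite[Algorithm~6.1]{MS}). The number of these logarithms is
unbounded, so expanding the whole output in binary has a further cost, which is not
counted in~\cite{MS}. We show that the total, including this cost, still
satisfies~\eqref{MSbound} if $d \ll \sqrt{L}$ or if the denominator of~$j(E)$ has
$\ll \log(d+L)$ prime divisors, and that it is always quasi-linear in
$h(P) + L + d\sqrt{L}$. Outside these ranges we do not obtain~\eqref{MSbound} for the
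fully expanded output, and neither does the argument of~\cite{MS}; see
Example~\ref{E:logs}.

The proof in~\cite{MS} bounds the denominators of the local terms by means of the
table of Kodaira types and a comparison with minimal equations. It then doubles~$P$
repeatedly modulo a power of the discriminant and applies a fast algorithm for
factoring into coprimes. We replace all this by a closed formula, proved directly from
the duplication law, and a binary search. At the real place, the isogeny formula for
local heights and the estimates for an infinite series are replaced by a few
polynomial identities.

Besides basic facts on Weierstrass equations, we use only the following standard
costs. For $n$-bit numbers, a division or a square root takes time $\ll \Mult(n)$, and
a gcd or a logarithm takes time $\ll (\log n)\Mult(n)$, see~\cite{BZ}. The latter time
also suffices to find $n$~bits of the roots of a cubic with $n$-bit integer
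coefficients~\cite{Pan}.

Several ideas are borrowed. Proposition~\ref{P:nonarch} is a form of the formulas of
Tate and Silverman~\cite[\S5]{Sil88} that needs no minimality. The tent map in its
proof is known from non-archimedean dynamics~\cite{FRL}, and was applied to heights by
DeMarco and Ghioca~\cite[\S5]{DG}. The use of the AGM chain of $2$-isogenies is due to
Bost and Mestre (see~\cite[\S5]{MS}); they pull the point back along the chain, whereas
we push it forward. Algorithm~\ref{algo} combines a splitting step found in
Bernstein's work~\cite{Ber} with the idea, from~\cite{MS}, of recovering rational
coefficients from $O(\log L)$ bits.

Sections~\ref{formulas} and~\ref{heights} fix notation. The local heights are treated
in Sections~\ref{nonarch} and~\ref{arch}, and Theorem~\ref{T:main} is proved in
Section~\ref{global}. Section~\ref{examples}, which the proof does not use, deals with
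the binary expansion and gives two examples.

\section{Models and Kummer coordinates}\label{formulas}

Let $K$ be a field of characteristic~$0$. Completing the square in a Weierstrass
equation over~$K$ gives an equation
\[ \eta^2 = f(x) = 4x^3 + b_2x^2 + 2b_4x + b_6\,, \]
which we call a \emph{model}. We use the standard quantities~\cite[III.1]{AEC} given by
\begin{gather*}
 4b_8 = b_2b_6 - b_4^2\,, \qquad j = (b_2^2 - 24b_4)^3/\Delta\,, \\
 \Delta = -b_2^2b_8 - 8b_4^3 - 27b_6^2 + 9b_2b_4b_6 \ne 0\,.
\end{gather*}
The model is \emph{integral} if $b_2, b_4, b_6, b_8$ are integral. In homogeneous
(Kummer) coordinates $x = X/Z$, the map $x(P) \mapsto x(2P)$ is given by the pair
$\delta = (\delta_1,\delta_2)$ of coprime forms
\begin{align*}
 \delta_1(X,Z) &= X^4 - b_4X^2Z^2 - 2b_6XZ^3 - b_8Z^4\,, \\
 \delta_2(X,Z) &= 4X^3Z + b_2X^2Z^2 + 2b_4XZ^3 + b_6Z^4\,.
\end{align*}

For $u \in K^\times$ and $r \in K$, the \emph{substitution} $x = u\tilde x + r$ leads
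to the model with $\tilde f(\tilde x) = u^{-3}f(u\tilde x + r)$. Explicitly,
\begin{equation}\label{subst}
\begin{aligned}
 u\tilde b_2 &= b_2 + 12r\,, & u^2\tilde b_4 &= b_4 + b_2r + 6r^2\,, \\
 u^3\tilde b_6 &= f(r)\,, & u^4\tilde b_8 &= b_8 + 3b_6r + 3b_4r^2 + b_2r^3 + 3r^4\,.
\end{aligned}
\end{equation}
The two curves are isomorphic over~$K(\sqrt u)$, so $\tilde\jmath = j$. Moreover,
\begin{equation}\label{conj}
 \tilde\delta \circ T = T \circ \delta \qquad\text{for } T(X,Z) = (X - rZ,\, uZ)\,,
\end{equation}
because both sides are pairs of coprime forms that induce the same map on~$\BP^1$ and
fix the vector~$(1,0)$.

\section{Heights}\label{heights}

Let $K$ carry an absolute value, and put $\|\bx\| = \max\{|X|,|Z|\}$ for
$\bx = (X,Z) \in K^2 \setminus \{0\}$. If $T$ is a pair of coprime forms of degree
$k \ge 1$, then $\log\|T(\bx)\| - k\log\|\bx\|$ is bounded, by the usual resultant
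argument. Tate's telescoping sum therefore shows that
\[ G(\bx) = \lim_{k\to\infty} 4^{-k}\log\|\delta^k(\bx)\| \]
exists, where $\delta^k$ is the $k$th iterate, and that $G$ is the only function for
which
\begin{equation}\label{char}
 G \circ \delta = 4G \qquad\text{and}\qquad G - \log\|\cdot\| \text{ is bounded;}
\end{equation}
compare~\cite[\S5.9]{ADS}. Clearly $G(c\bx) = G(\bx) + \log|c|$, and $G$ is unaffected
by extending~$K$. The \emph{local height} of $x \in K$ is $\lambda(x) = G(x,1)$.

\begin{lemma}\label{L:funct}
Consider two models, with duplication maps $\delta$ and~$\tilde\delta$. If $T$ is a
pair of coprime forms of degree $k \ge 1$ with $\tilde\delta\circ T = T\circ\delta$,
then $\tilde G \circ T = kG$.
\end{lemma}

\begin{proof}
The function $k^{-1}\tilde G\circ T$ satisfies~\eqref{char}.
\end{proof}

Applied to~\eqref{conj}, this gives
\begin{equation}\label{change}
 \lambda(u\tilde x + r) = \tilde\lambda(\tilde x) + \log|u|\,.
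\end{equation}

Now let $K = \Q$ and $P \ne O$. Then $h(2^kP) = \sum_v \log\|\delta^k(x(P),1)\|_v$,
where $v$ runs over the places of~$\Q$, and the terms vanish outside a finite set of
places that does not depend on~$k$. Hence
\begin{equation}\label{decomp}
 \hat h(P) = \sum_v \lambda_v(x(P))\,.
\end{equation}

\section{Non-archimedean local heights}\label{nonarch}

Let $p$ be any prime and let $K$ be an algebraic closure of~$\Q_p$, with $v(p) = 1$ and
$|a| = p^{-v(a)}$. We write $v(X,Z) = \min\{v(X),v(Z)\}$, and $\equiv$ for congruence
modulo the maximal ideal. By~\eqref{change}, it is enough to determine~$\lambda(0)$.
Given any model over~$K$, put
\[ s = \min\Bigl\{v(b_2), \frac{v(b_6)}{3}, \frac{v(b_8)}{4}\Bigr\}\,, \qquad
   \eps = \min\{v(b_6) - 3s,\ v(b_8) - 4s\} \ge 0\,. \]
Both are finite, since $\delta(0,1) = (-b_8,b_6) \ne (0,0)$. Put $m = -v(j)$.

\begin{prop}\label{P:nonarch}
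If $\eps = 0$, then $\lambda(0) = -s\log p$. If $\eps > 0$, then $m \ge \eps$ and
\[ \lambda(0) = -\Bigl(s + \frac{\eps}{2} - \frac{\eps^2}{4m}\Bigr)\log p\,. \]
\end{prop}

\begin{proof}
A substitution with $r = 0$ and $v(u) = s$ preserves $\eps$ and~$m$, so
by~\eqref{change} we may assume $s = 0$. Then the model is integral, because
$b_4^2 = b_2b_6 - 4b_8$, and $\eps = v(\delta(0,1))$. Note that substitutions with
$v(u) = 0 \le v(r)$ keep the model integral, and that their maps~$T$ preserve~$v$.

Suppose that $\eps = 0$. We claim that $v(\bx) = v(\delta(\bx)) = 0$ implies
$v(\delta^2(\bx)) = 0$; by induction this gives $\lambda(0) = 0$. Let $\bx = (X,Z)$ be a
counterexample and write $\delta(\bx) = (X',Z')$. Then $Z'$ is a unit, since otherwise
$\delta_1(X',Z') \equiv X'^4$ would be one. After a substitution with $u = 1$ and
$r = X'/Z'$ we have $X' = 0$. Now $v(\delta(0,Z')) > 0$ says that
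$b_6 \equiv b_8 \equiv 0$. Hence $b_4 \equiv 0$, and
\[ (0,Z') = \delta(X,Z) \equiv \bigl(X^4,\ X^2Z(4X + b_2Z)\bigr)\,. \]
This forces $X \equiv 0$ and then $Z' \equiv 0$, a contradiction.

Suppose that $\eps > 0$. Then $b_4 \equiv b_6 \equiv b_8 \equiv 0$ and $b_2$ is a unit.
By Hensel's lemma there is $r \equiv 0$ with $b_4 + b_2r + 6r^2 = 0$. The substitution
with this~$r$ and the unit $u = b_2 + 12r$ turns $(b_2,b_4,b_6,b_8)$ into $(1,0,4t,t)$
for some $t \equiv 0$. From now on, $\delta$ and~$G$ refer to this new model. The
number we want is~$G(\bx_0)$, where $\bx_0 = T(0,1)$ satisfies $v(\bx_0) = 0$ and
$v(\delta(\bx_0)) = \eps$. We have $1/j = -t(1 + 432t)$, so $m = v(t) > 0$, and
\[ \delta_1 = X^4 - tZ^3(8X + Z)\,, \qquad \delta_2 = X^2Z(4X + Z) + 4tZ^4\,. \]
For $\bx = (X,Z)$, let $i = i(\bx)$ be the point of $[0,m/2]$ nearest to
$v(X) - v(Z) \in [-\infty,\infty]$. We claim that
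\begin{equation}\label{tent}
 v(\delta(\bx)) = 4v(\bx) + 2i \qquad\text{and}\qquad
 i(\delta(\bx)) = \min\{2i,\ m - 2i\}\,.
\end{equation}
We are free to scale~$\bx$, and there are three cases.
\begin{enumerate}[$\bullet$]
\item If $i = 0$, take $X = 1$. Then $v(\delta_1) = 0 \le v(\delta_2)$.
\item If $0 < i < m/2$, take $Z = 1$. Then $v(\delta_2) = 2i$ and
      $v(\delta_1) \ge \min\{4i,m\}$, with equality unless $4i = m$.
\item If $i = m/2$, take $Z = 1$. Then $v(\delta_1) = m \le v(\delta_2)$.
\end{enumerate}
In each case \eqref{tent} follows. The function $\varphi(i) = i - i^2/m$ satisfies
$\varphi(2i) = \varphi(m - 2i) = 4\varphi(i) - 2i$. So by~\eqref{tent}, the function
$-\bigl(v(\bx) + \varphi(i(\bx))\bigr)\log p$ satisfies~\eqref{char}, and it must be~$G$.
Finally, \eqref{tent} gives $\eps = 2i(\bx_0) \le m$, so that
$G(\bx_0) = -\varphi(\eps/2)\log p$.
\end{proof}

\section{Archimedean local heights}\label{arch}

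Let $K = \R$ and let $e$ be the largest real root of~$f$. Then
\[ f(x + e) = 4x(x + \alpha^2)(x + \beta^2)\,, \]
where $\alpha \ne \beta$ are either positive, or complex conjugate with positive real
part. The model given by the right-hand side has duplication map
\[ \delta_{\alpha,\beta}(X,Z) =
   \bigl((X^2 - \alpha^2\beta^2Z^2)^2,\ 4XZ(X + \alpha^2Z)(X + \beta^2Z)\bigr)\,, \]
and we write $G_{\alpha,\beta}$ for its function~$G$. In both cases,
$\alpha' = (\alpha + \beta)/2$ and $\beta' = \sqrt{\alpha\beta}$ are distinct positive
numbers.

\begin{lemma}\label{L:agm}
Let $(X,Z) \in \R^2 \setminus \{0\}$.
\begin{enumerate}[\upshape(i)]
\item We have $2G_{\alpha,\beta}(X,Z) =
      G_{\alpha',\beta'}\bigl((X - \alpha\beta Z)^2,\ 4XZ\bigr)$.
\item If $\alpha,\beta > 0$ and $X,Z \ge 0$, then $G_{\alpha,\beta}(X,Z)$ lies between
      $\log(X + \alpha^2Z)$ and $\log(X + \beta^2Z)$.
\end{enumerate}
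\end{lemma}

\begin{proof}
Put $T(X,Z) = (X',Z') = \bigl((X - \alpha\beta Z)^2, 4XZ\bigr)$. Then
\begin{equation}\label{ident}
 X' + \alpha'^2Z' = (X + \alpha^2Z)(X + \beta^2Z)\,, \qquad
 X' + \beta'^2Z' = (X + \alpha\beta Z)^2\,.
\end{equation}
With $R(X,Z) = \bigl(X(X + \beta'^2Z),\, Z(X + \alpha'^2Z)\bigr)$ we get
$R \circ T = \delta_{\alpha,\beta}$ from~\eqref{ident}, and
$T \circ R = \delta_{\alpha',\beta'}$ from $\alpha\beta = \beta'^2$. Thus
$\delta_{\alpha',\beta'} \circ T = T \circ \delta_{\alpha,\beta}$, and
Lemma~\ref{L:funct} gives~(i).

For~(ii), say $\alpha > \beta$. The map $\delta = \delta_{\alpha,\beta}$ preserves the
quadrant $X,Z \ge 0$, and there
\begin{align*}
 \delta_1 + \alpha^2\delta_2 &= (X^2 + 2\alpha^2XZ + \alpha^2\beta^2Z^2)^2
      \le (X + \alpha^2Z)^4\,, \\
 \delta_1 + \beta^2\delta_2 &= (X^2 + 2\beta^2XZ + \alpha^2\beta^2Z^2)^2
      \ge (X + \beta^2Z)^4\,.
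\end{align*}
On the quadrant, $X + \alpha^2Z$ and $X + \beta^2Z$ are within constant factors of
$\|(X,Z)\|$, so either can replace the norm in the definition of~$G$. Iterating the two
inequalities gives the claim.
\end{proof}

Let $x \ge e$. Starting from $(\alpha_0,\beta_0) = (\alpha,\beta)$ and
$(X_0,Z_0) = (x - e, 1)$, we repeat the step in~(i). By~\eqref{change}, we obtain
$\alpha_k$, $\beta_k$ and $X_k, Z_k \ge 0$ with
$2^k\lambda(x) = G_{\alpha_k,\beta_k}(X_k,Z_k)$. Put $U_k = X_k + \alpha_k^2Z_k$ and
$V_k = X_k + \beta_k^2Z_k$. Then \eqref{ident} yields the recursion
\begin{equation}\label{rec}
\begin{aligned}
 \alpha_{k+1} &= \frac{\alpha_k + \beta_k}{2}\,, & U_{k+1} &= U_kV_k\,, \\
 \beta_{k+1} &= \sqrt{\alpha_k\beta_k}\,, &
 V_{k+1} &= \Bigl(\frac{\beta_kU_k + \alpha_kV_k}{\alpha_k + \beta_k}\Bigr)^2\,,
\end{aligned}
\end{equation}
in which all numbers are positive for $k \ge 1$. For such~$k$, put
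$t_k = |\log(\alpha_k/\beta_k)|$. By~(ii),
\begin{equation}\label{error}
 |\lambda(x) - 2^{-k}\log U_k| \le 2^{-k}|\log(U_k/V_k)| \le 2^{1-k}t_k\,.
\end{equation}

\begin{prop}\label{P:arch}
Suppose that $b_2,b_4,b_6$ are integers of $O(n)$ bits and that $e \le 0$. Then $n$~bits
of~$\lambda(0)$ after the binary point can be computed in time $\ll (\log n)\Mult(n)$.
\end{prop}

\begin{proof}
The starting values for~\eqref{rec} are given by
\[ 4\beta_1^4 = f'(e)\,, \quad 4\alpha_1^2 = \tfrac18 f''(e) + 2\beta_1^2\,, \quad
   (X_1,Z_1) = \bigl((e + \beta_1^2)^2, -4e\bigr)\,. \]
So $\alpha_1,\beta_1,U_1,V_1$ are positive algebraic numbers of bounded degree and
logarithmic height~$O(n)$. By Liouville's inequality, their logarithms are~$O(n)$. They
arise from~$e$ by a bounded number of ring operations and square roots, applied to
numbers of size at most~$2^{O(n)}$. Since $|\sqrt y - \sqrt z| \le \sqrt{|y - z|}$, for
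any $w \ge n$ we get them with relative error~$2^{-w}$ from $O(w)$ bits of~$e$. This
takes time $\ll (\log w)\Mult(w)$. (The roots of~$f$ are at least $2^{-O(n)}$ apart, so
we can tell which one is~$e$.)

We have $t_1 \ll n$ and $t_{k+1} = \log\cosh(t_k/2) \le \min\{t_k/2,\ t_k^2/8\}$. So
$t_N \le 2^{-n-1}$ for a suitable $N \ll \log n$, and by~\eqref{error} it suffices to
find $\log U_N$ to within~$2^{-n}$.

We run~\eqref{rec} in floating-point arithmetic with $w$-bit mantissas. The logarithms
of the four numbers at step~$k$ are $\ll 2^kn$, so the exponents have $O(\log n)$ bits.
Measure the error of an approximation $y^*$ to~$y$ by $|\log(y^*/y)|$. The error in a
sum, product, quotient or square root of positive numbers is at most the sum of the
errors in the operands, plus $O(2^{-w})$ for rounding. Hence the error in~$U_N$ is at
most $2^{O(N) - w}$, and $w = n + O(N)$ is enough. The $N$~steps and the one final
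logarithm take time $\ll (\log n)\Mult(n)$.
\end{proof}

\section{Computing the canonical height}\label{global}

The terms $s$ and~$\eps$ in Proposition~\ref{P:nonarch} can be summed over all primes
by taking gcds. The term $\eps^2/m$ leads to a sum of the shape
\[ \Sigma(A,D) = \sum_{p \mid D} \frac{v_p(A)^2}{v_p(D)}\log p\,, \]
where $A$ and~$D$ are positive integers with $A \mid D$. To compute it, we sort the
primes of~$D$, without finding them, according to the binary digits of
$\rho_p = v_p(A)/v_p(D) \in [0,1]$.

\begin{algo}\label{algo}\strut
\begin{enumerate}[1.]
\item If $D = 1$, return~$0$. Let $\ell$ be the bit length of~$D$ and let $N$ be minimal
      with $2^N > \ell^2$. Start a list with the single triple $(0,A,D)$.
\item Do the following $N$~times. For each triple $(k,a,q)$ in the list, compute
      \[ c = a^2/\gcd(a^2,q)\,, \qquad q_1 = \gcd(q,\ c^\ell \bmod q)\,, \qquad
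         q_0 = q/q_1\,, \]
      and replace it by $(2k, \gcd(a^2,q_0), q_0)$ and $(2k+1, c, q_1)$. Discard
      triples with last entry~$1$.
\item For each triple $(k,a,q)$, let $\rho(q)$ be the fraction of least denominator in
      $[k/2^N, (k+1)/2^N]$. Return the formal sum $\sum_q \rho(q)^2\log q$.
\end{enumerate}
\end{algo}

\begin{prop}\label{P:split}
Algorithm~\ref{algo} returns $\Sigma(A,D)$ in time $\ll (\log\ell)^2\Mult(\ell)$.
\end{prop}

\begin{proof}
We claim that after $\nu$ rounds the entries~$q$ are pairwise coprime with product~$D$,
and that each triple satisfies $a \mid q$ and
\[ 2^\nu\rho_p = k + v_p(a)/v_p(q) \qquad\text{for all primes } p \mid q\,. \]
This is clear for $\nu = 0$. In step~2 we have
$v_p(c) = \max\{0,\, 2v_p(a) - v_p(q)\} \le v_p(q) \le \ell$. So $q_1$ is the full part
of~$q$ at the primes with $2v_p(a) > v_p(q)$, and $c \mid q_1$. The ratio
$\theta = v_p(a)/v_p(q)$ is replaced by $2\theta - 1$ at these primes and by~$2\theta$
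at the others. The claim follows.

At the end, $\rho_p$ lies in $[k/2^N, (k+1)/2^N]$ for all $p \mid q$, and its
denominator is at most~$\ell$. Distinct fractions with such denominators differ by at
least $\ell^{-2} > 2^{-N}$. Thus $\rho_p = \rho(q)$, and the output is
$\sum_{p \mid D} \rho_p^2\, v_p(D)\log p = \Sigma(A,D)$.

A triple requires three gcds and $O(\log\ell)$ multiplications and divisions, all on
numbers of $O(\log q)$ bits. Since $\sum \log q = \log D$, a round takes time
$\ll (\log\ell)\Mult(\ell)$, and there are $N \ll \log\ell$ rounds. Step~3 handles at
most $\ell$ triples, each in time $\ll (\log\ell)^2$ by continued fractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $2P = O$, then $\hat h(P) = 0$. Otherwise compute $x(2P) = X/Z$ with integers $X$ and
$Z > 0$ of $O(n)$ bits, and apply the substitution with $u = 1/Z$ and $r = X/Z$ to the
model of~$W$. By~\eqref{subst}, the new model $(b_2,b_4,b_6,b_8)$ consists of integers
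of $O(n)$ bits. Its local heights satisfy
\[ 4\hat h(P) = \hat h(2P) = \sum_v \lambda_v(0)\,, \]
by~\eqref{decomp}, \eqref{change} and the product formula. Its largest real root
is~$\le 0$, because $u > 0$ and $2P$ lies on the identity component of~$E(\R)$.

Let $S = \gcd(b_2^{12}, b_6^4, b_8^3)$. Let $A$ be the gcd of the numerators of
$b_6/b_2^3$ and $b_8/b_2^4$ in lowest terms, with $A = 1$ if $b_2 = 0$. Let $D$ be the
denominator of~$j$. At each prime~$p$, in the notation of Section~\ref{nonarch}, we have
$v_p(S) = 12s$ and $v_p(A) = \eps$. The second equality is clear if $s = v_p(b_2)$, and
otherwise both of its sides vanish. By Proposition~\ref{P:nonarch}, $\eps > 0$ implies
$v_p(D) = m \ge \eps$. Hence $A \mid D$, and summing over all places gives
\begin{equation}\label{formula}
 4\hat h(P) = \lambda_\infty(0) - \frac{1}{12}\log S - \frac12\log A
              + \frac14\Sigma(A,D)\,.
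\end{equation}
The integers $S$, $A$, $D$, and the first three terms to within~$2^{-d}$, are found in
time $\ll (\log n)\Mult(n)$, by Proposition~\ref{P:arch}. Since $D$ divides the
discriminant of~$W$, we have $\log D \ll L$. So Proposition~\ref{P:split} gives the last
term exactly in time $\ll (\log L)^2\Mult(L)$. The comparison with~\eqref{MSbound}
follows from $n \le 2\max\{d + h(P),\, d + L\}$.
\end{proof}

\section{Binary expansion and examples}\label{examples}

The only term of~\eqref{formula} that has been left in exact form is~$\Sigma(A,D)$. Let
$\omega$ be the number of primes dividing~$D$.

\begin{prop}\label{P:expand}
The term $\Sigma(A,D)$ in~\eqref{formula} can be expanded to $d$~bits after the binary
point in time
\[ \ll (\log L)^2\Mult(L) + \min\{\omega, \sqrt L\}\,\log(d + L)\Mult(d + \log L)\,. \]
This is within~\eqref{MSbound} if $\omega \ll \log(d + L)$ or $d \ll \sqrt L$.
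\end{prop}

\begin{proof}
The denominator of~$\rho(q)$ divides $v_p(q)$ for $p \mid q$, so it is at
most~$\log_2 q$. These denominators therefore sum to at most~$\ell$, and they take at
most $\min\{\omega,\sqrt{2\ell}\}$ different values~$w$. The terms with denominator~$w$
add up to $w^{-2}\log\prod_k Q_{w,k}^{2^k}$. Here $0 \le k \le 2\log_2\ell$, and
$Q_{w,k}$ is the product of the corresponding~$q$ for which the $k$th binary digit of
$(w\rho(q))^2$ is~$1$. For each~$k$, product trees give all the~$Q_{w,k}$ in time
$\ll (\log\ell)\Mult(\ell)$. For each~$w$, Horner's rule then needs $O(\log\ell)$
floating-point multiplications and one logarithm, with $O(d + \log\ell)$ bits.
\end{proof}

\begin{ex}\label{E:logs}
The problem of expanding a long sum of logarithms arises for any method. Take distinct
odd primes~$p_i$ and integers $m_i \ge 3$, put $B = \prod p_i$ and
$C = \prod p_i^{m_i}$, and consider the point $P = (B,B)$ on
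\[ W \colon y^2 = x^3 + (1 - B - C/B^2)\,x^2 + C\,. \]
Translating $x(P)$ to~$0$ gives $b_6 = 4B^2$. We find $(s,\eps,m) = (0,2,m_i)$
at~$p_i$, and $s = \eps = 0$ at the other odd primes. So the odd primes contribute
$-\log B + \sum_i (\log p_i)/m_i$ to~$\hat h(P)$, while the two remaining local heights
can be expanded in quasi-linear time. A quasi-linear bound for the binary expansion
of all heights would therefore give $d$~bits of every sum $\sum_i (\log p_i)/m_i$ in
time quasi-linear in $d + \log C$. We know of no algorithm that does this.
\end{ex}

\begin{ex}
As a check on~\eqref{formula}, take the point $P = (16,60)$ of order~$5$ on
$y^2 + y = x^3 - x^2 - 10x - 20$. Here $x(2P) = 5$, and the new model is
$(56, 110, 11^2, -11^3)$. Thus $S = 1$, $A = 11^2$ and $D = 11^5$, and the last three
terms of~\eqref{formula} add up to $-\frac45\log 11 \approx -1.91832$. At the real place
we find $U_1 \approx 46.2756$ and $V_1 \approx 46.4629$, so already
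$\frac14\log U_2 \approx 1.91832$, in agreement with $\hat h(P) = 0$.
\end{ex}

\end{document}
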